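\documentclass[leqno, a4paper, 12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bG{{\mathbb G}}
\newcommand\bN{{\mathbb N}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\ff{{\mathfrak f}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fr{{\mathfrak r}}
\newcommand\fu{{\mathfrak u}}
\newcommand\fz{{\mathfrak z}}
\newcommand\kb{{\bar{k}}}
\newcommand\aff{{\rm aff}}
\newcommand\ant{{\rm ant}}
\newcommand\car{{\rm char}}
\newcommand\inn{{\rm int}}
\newcommand\red{{\rm red}}
\newcommand\Ext{{\rm Ext}}
\newcommand\GL{{\rm GL}}
\newcommand\Hom{{\rm Hom}}
\newcommand\Ker{{\rm Ker}}
\newcommand\Lie{{\rm Lie}}
\newcommand\Res{{\rm Res}}

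\title{On quasi-split extensions of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Brion, extensions of algebraic groups with finite quotient split up to a finite group. Over an arbitrary field, we determine all the quotients for which this holds, and we characterize the kernels with the corresponding property.
\end{abstract}

\section{Introduction}

Let $k$ be a field, and let
\begin{equation}\label{eqn:ext}
1 \longrightarrow N \longrightarrow G \stackrel{f}{\longrightarrow} Q \longrightarrow 1
\end{equation}
be an extension of algebraic groups, i.e., of $k$-group schemes of finite type. We do not assume these groups to be smooth, connected or affine. A \emph{supplement} to $N$ is a subgroup $H \subset G$ such that $G = N \cdot H$. It is a \emph{quasi-complement} if its \emph{defect group} $N \cap H$ is finite, and (\ref{eqn:ext}) is \emph{quasi-split} if a quasi-complement exists.

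Brion proved that (\ref{eqn:ext}) is quasi-split whenever $Q$ is finite \cite[Thm.~1.1]{Br15}, and asked for which classes of groups $N$, $Q$ this conclusion holds. Our first result gives the exact range of his theorem. We set $G^\sharp := (G_\kb)^0_\red$, a smooth connected group over an algebraic closure $\kb$. We call $k$ \emph{locally finite} if it is algebraic over a finite field.

\begin{theorem}\label{thm:quot}
Let $Q$ be an algebraic group over $k$. All extensions with quotient $Q$ are quasi-split if and only if one of the following holds:
\begin{enumerate}
\item[\rm (i)] $\car(k) = 0$, $Q$ is affine, and its unipotent radical has dimension at most $1$.
\item[\rm (ii)] $\car(k) > 0$ and $Q^\sharp$ is a torus.
\item[\rm (iii)] $k$ is locally finite and $Q^\sharp$ is a semi-abelian variety.
\end{enumerate}
\end{theorem}

Finite quotients are those for which $Q^\sharp$ is trivial. For a group $Q$ outside the above list, even the dimension of the smallest defect group is unbounded (Corollary \ref{cor:unbounded}).

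We will obtain Theorem \ref{thm:quot} from a more precise statement, which takes the kernel into account. For a smooth group $G$ over a perfect field, let $G_\aff$ be the largest smooth connected affine subgroup, and let $R(G)$, $R_u(G)$ be the radical and the unipotent radical of $G_\aff$. For any algebraic group $G$, let $G_\ant$ be the smallest normal subgroup with affine quotient. We introduce an additive and a multiplicative condition on $Q$:
\begin{enumerate}
\item[(A)] If $\car(k) > 0$: $Q^\sharp$ is a semi-abelian variety.

If $\car(k) = 0$: $\dim R_u(Q/Q_\ant) \leq 1$ and $\dim R_u(Q_\ant) = \dim (Q/Q_\aff)$.
\item[(M)] $Q$ is affine, or $k$ is locally finite.
\end{enumerate}

\begin{theorem}\label{thm:two}
{\rm (i)} The extension (\ref{eqn:ext}) is quasi-split if both of the following hold:
\begin{itemize}
\item $R_u(N^\sharp)$ is trivial, or $Q$ satisfies {\rm (A)};
\item $R(N^\sharp)$ is unipotent, or $Q$ satisfies {\rm (M)}.
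\end{itemize}

\noindent
{\rm (ii)} If {\rm (A)} fails, then some extension of $Q$ by a vector group is not quasi-split.

\smallskip\noindent
{\rm (iii)} If {\rm (M)} fails, then some extension of $Q$ by a torus is not quasi-split.
\end{theorem}

This implies Theorem \ref{thm:quot}, since the groups listed there are exactly those satisfying both (A) and (M).

We then fix the kernel $N$, with scheme-theoretic center $Z$. By a \emph{full group of automorphisms} of $N$, we mean an algebraic group which is a subgroup functor of the automorphism functor of $N$, and which contains the group $N/Z$ of inner automorphisms.

\begin{theorem}\label{thm:ker}
Let $N$ be an algebraic group over $k$. All extensions with kernel $N$ are quasi-split if and only if both of the following hold:
\begin{enumerate}
\item[\rm (a)] $Z^\sharp$ is an abelian variety, or $k$ is locally finite and $Z^\sharp$ is a semi-abelian variety.
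\item[\rm (b)] $N/Z$ has a quasi-complement in every full group of automorphisms of $N$.
\end{enumerate}
\end{theorem}

Condition (b) is automatic if $N$ is commutative or $R_u(N^\sharp)$ is trivial (Corollary \ref{cor:center}). One might hope to replace it with an explicit list, and even to list all pairs $(N,Q)$ for which every extension is quasi-split. We give no such lists. Our last result shows that both problems contain that of deciding which varieties have rational points; in particular, they cannot be solved in terms of $N_\kb$ and $Q_\kb$.

\begin{theorem}\label{thm:pairs}
Assume that $\car(k) = 0$, and let $X$ be an affine $k$-scheme of finite type. There is a connected solvable affine algebraic group $N$ with trivial center such that the following are equivalent for any field extension $K/k$:
\begin{enumerate}
\item[\rm (i)] $X(K)$ is nonempty.
\item[\rm (ii)] All extensions with kernel $N_K$ are quasi-split.
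\item[\rm (iii)] All extensions of $\bG_{a,K}^2$ by $N_K$ are quasi-split.
\end{enumerate}
\end{theorem}

For smooth groups over a perfect field, the case of finite quotients goes back to Borel and Serre \cite[Lem.~5.11]{BS}; an effective version is due to Lucchini Arteche \cite{LA}. We use Brion's theorem as an ingredient, and we do not address bounds on the order of defect groups. Two further cases of Theorem \ref{thm:two} (i) were known: reductive quotients in characteristic $0$ \cite[Cor.~4.8]{Br15}, and extensions of smooth groups by abelian varieties (Rosenlicht, see \cite[Thm.~14]{Ro}). Extensions of $\bG_a^2$, and of ${\rm SL}_2$ in positive characteristic, which are not quasi-split appear in \cite[Sec.~1, Rem.~4.9]{Br15}.

The closest precursor of Theorems \ref{thm:quot} and \ref{thm:ker} is Brion's description of the projective and injective objects in the category of commutative algebraic groups up to isogeny \cite[Sec.~5]{Br17}. It answers the same two questions when $G$ is required to be commutative. The special role of locally finite fields, and the invariance under purely inseparable extensions, already occur in that work. Theorem \ref{thm:ker} is also an analogue of a criterion of Rose \cite[Cor.~2.3]{Rose}: a finite group is complemented in all its extensions if and only if its center is trivial and its automorphism group splits over the inner automorphisms.

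The plan is as follows. Section \ref{sec:red} reduces Theorem \ref{thm:two} (i) to smooth groups over a perfect field, and Section \ref{sec:pos} proves it. The extensions of Theorem \ref{thm:two} (ii), (iii) are constructed in Section \ref{sec:neg}. Theorems \ref{thm:ker} and \ref{thm:pairs} are proved in Sections \ref{sec:ker} and \ref{sec:pairs}, and Section \ref{sec:app} contains two consequences.

\section{Proof of Theorem \ref{thm:two}: passage to smooth groups}
\label{sec:red}

Let $k_s$ and $k_i$ be the separable and the perfect closure of $k$ in $\kb$, and let $\Gamma$ be the Galois group of $k_s/k$. Subgroups are closed subgroup schemes. We write $X^*(G)$ for the character group of $G_\kb$, and $\Ext^1$ for extension groups in the category of commutative algebraic groups. Any supplement $H$ satisfies
\[ \dim(H) = \dim(Q) + \dim(N \cap H), \]
so the quasi-complements are the supplements of dimension $\dim(Q)$. Moreover, a supplement to $N \cap H$ in $H$ is a supplement to $N$ in $G$.

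Besides \cite[Thm.~1.1]{Br15} and the basic theory of linear algebraic groups, we will use the following results.

\begin{enumerate}
\item[(F1)] The group $G_\ant$ is smooth, connected and central in $G^0$, and its formation commutes with field extensions. It is the largest anti-affine subgroup of $G$, i.e., the largest subgroup $S$ with $\cO(S) = k$ \cite[III.3.8]{DG}. In (\ref{eqn:ext}), we have $f(G_\ant) = Q_\ant$ \cite[Lem.~4.1]{Br15}. Anti-affine groups are semi-abelian varieties if $\car(k) > 0$, and abelian varieties if $k$ is locally finite \cite[Sec.~2]{Br09}. Hence they are divisible in all characteristics: multiplication by any $n \geq 1$ is an isogeny.

\item[(F2)] If $k$ is perfect and $G$ is smooth, then $G^0/G_\aff$ is an abelian variety and $G^0 = G_\ant \cdot G_\aff$. Also, every abelian subvariety of $G^0$ has a quasi-complement in $G^0$ \cite{Ro}.

\item[(F3)] If $\car(k) = 0$ and $G$ is affine, then $G = R_u(G) \rtimes L$ for some linearly reductive subgroup $L$ \cite{Mo}.

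\item[(F4)] Let $A$ be an abelian variety with dual $\widehat{A}$. The commutative extensions of $A$ by a torus $T$ correspond functorially to the $\Gamma$-equivariant homomorphisms $X^*(T) \to \widehat{A}(k_s)$. The vector space $\Ext^1(A,\bG_a) = H^1(A,\cO_A)$ has dimension $\dim(A)$, and each of its elements is a pushout of the universal vector extension of $A$. See \cite[Chap.~VII]{Se} and \cite[Sec.~2]{Br09}.

\item[(F5)] If $k$ is not locally finite and $A$ is a nonzero abelian variety, then $A(\kb)$ has infinite rank \cite[Thm.~10.1]{FJ}.
\end{enumerate}

The group $A(\kb)/A(k_s)$ is torsion, because in characteristic $p$ the multiplication by $p^n$ factors through the $n$-fold Frobenius morphism. So in the setting of (F5), for any finitely generated subgroup $\Delta \subset A(\kb)$, some point of $A(k_s)$ has no positive multiple in $\Delta$.

We first reformulate the equality occurring in (A).

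\begin{lemma}\label{lem:ext}
Assume that $k = \kb$ has characteristic $0$. Let $Q_\ant \to A$ be a surjective homomorphism to an abelian variety, with affine kernel. Then the pullback map $\Ext^1(A,\bG_a) \to \Ext^1(Q_\ant,\bG_a)$ is surjective, and its target has dimension $\dim(Q/Q_\aff) - \dim R_u(Q_\ant)$.
\end{lemma}

\begin{proof}
The kernel $L$ is the product of $R_u(Q_\ant)$ and a diagonalizable group, and hence $\Ext^1(L,\bG_a) = 0$. As $\Hom(Q_\ant,\bG_a) = 0$, we get an exact sequence
\[ 0 \to \Hom(L,\bG_a) \to \Ext^1(A,\bG_a) \to \Ext^1(Q_\ant,\bG_a) \to 0. \]
Now use (F4), and the equality $\dim(A) = \dim(Q/Q_\aff)$ which follows from (F2).
\end{proof}

The next lemma disposes of nonreduced groups and of imperfect fields at the same time. It extends the Frobenius argument of \cite[Lem.~2.2]{Br15}.

\begin{lemma}\label{lem:frob}
Let $H'$ be a subgroup of $G_{k_i}$ such that $f(H'(\kb)) = Q(\kb)$. Then $N$ has a supplement $H$ in $G$ such that $H(\kb) = H'(\kb)$.
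\end{lemma}

\begin{proof}
In characteristic $0$, take $H = H'$. Let $\car(k) = p > 0$, and let $F^n : G \to G^{(p^n)}$ be the iterated relative Frobenius morphism, with kernel $G_n$. Choose $n$ so large that $H'$ is defined over $k^{1/p^n}$ and $G/G_n$ is smooth \cite[VIIA.8.3]{SGA3}. Base change by the isomorphism $k^{1/p^n} \to k$, $t \mapsto t^{p^n}$, turns $G_{k^{1/p^n}}$ into $G^{(p^n)}$, and $H'$ into a $k$-subgroup $H'' \subset G^{(p^n)}$. The map $F^n$ is bijective on $\kb$-points and sends $H'(\kb)$ onto $H''(\kb)$. Thus, $H := (F^n)^{-1}(H'')$ satisfies $H(\kb) = H'(\kb)$. Since $H$ contains $G_n$, the scheme $G/(N \cdot H)$ is smooth. It has a unique $\kb$-point, and hence $G = N \cdot H$.
\end{proof}

In proving Theorem \ref{thm:two} (i), we may therefore replace $f$ with the homomorphism $(G_{k_i})_\red \to (Q_{k_i})_\red$; this changes neither $N^\sharp$ nor the validity of (A) and (M). So we adopt the following convention.

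\medskip\noindent
($*$) \emph{The field $k$ is perfect, $f : G \to Q$ is a surjective homomorphism of smooth groups, and $N$ is its reduced kernel. All subgroups, including intersections, kernels, preimages and normalizers, carry their reduced structure.}

\medskip\noindent
Subgroups are then determined by their $\kb$-points, and a supplement is a subgroup mapped onto $Q$.

\begin{lemma}\label{lem:comp}
Assume $(*)$. Let $H_0$ be a connected normal subgroup of $G$ with $f(H_0) = Q^0$. Then $H_0$ is the neutral component of a supplement.
\end{lemma}

\begin{proof}
The normal subgroup $(N \cdot H_0)/H_0$ of $G/H_0$ has finite quotient, so it has a finite supplement by \cite[Thm.~1.1]{Br15}. Take the preimage of the latter in $G$.
\end{proof}

\begin{lemma}\label{lem:av}
Assume $(*)$. Let $S_1 \subset S$ be connected normal subgroups of $G$, where $S$ is divisible and central in $G^0$. If $(S_1)_\kb$ has a quasi-complement in $S_\kb$, then $S_1$ has a connected quasi-complement in $S$ which is normal in $G$.
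\end{lemma}

\begin{proof}
The quotient of $S_\kb$ by a quasi-complement is a quotient of $(S_1)_\kb$ by a finite subgroup. Hence some homomorphism $r : S_\kb \to (S_1)_\kb$ restricts on $(S_1)_\kb$ to the multiplication by a positive integer. The group $\pi_0(G)(\kb) \rtimes \Gamma$ acts on $\Hom(S_\kb,(S_1)_\kb)$ with finite orbits. The sum $r'$ of the elements of the orbit of $r$ is defined over $k$ and $G$-equivariant. Its restriction to $S_1$ is again the multiplication by a positive integer, and hence is an isogeny. So $\Ker(r')^0$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{thm:two}: construction of quasi-complements}
\label{sec:pos}

We begin with affine quotients.

\begin{proposition}\label{prop:unip}
Assume $(*)$. If $Q$ is affine, then there is a supplement $H$ such that $(N \cap H)^0 \subset R_u(N)$.
\end{proposition}

\begin{proof}
Dividing $G$ by its normal subgroup $R_u(N)$, we may assume that $N_\aff$ is reductive, and we must find a quasi-complement. Let $L := G_\aff$. Since $f(G_\ant)$ is trivial, (F2) gives $f(L) = Q^0$. Also, $(N \cap L)^0 = N_\aff$, and $N_\aff \cap R_u(L)$ is finite.

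The connected reductive group $\bar{L} := L/R_u(L)$ is normal in $\bar{G} := G/R_u(L)$. Its largest central torus $S$ is normal in $\bar{G}$, and hence central in $\bar{G}^0$. The image of $N_\aff$ in $\bar{L}$ is a connected normal subgroup. Over $\kb$, it is thus the product of a subtorus $S_1 \subset S$ and of some of the simple factors of $\bar{L}$. Let $D$ be the product of the remaining simple factors. Both $S_1$ and $D$ are defined over $k$ and normal in $\bar{G}$. By Lemma \ref{lem:av}, $S_1$ has a connected quasi-complement $S_2$ in $S$ which is normal in $\bar{G}$.

Let $H_0 \subset L$ be the preimage of $S_2 \cdot D$. It is connected and normal in $G$, we have $L = N_\aff \cdot H_0$, and $N_\aff \cap H_0$ is finite. So $f(H_0) = Q^0$ and $N \cap H_0$ is finite. We conclude by Lemma \ref{lem:comp}.
\end{proof}

\begin{proposition}\label{prop:aff}
Assume $(*)$. If $Q$ is affine and satisfies {\rm (A)}, then there is a quasi-complement.
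\end{proposition}

\begin{proof}
Replacing $G$ with the supplement given by Proposition \ref{prop:unip}, we may assume that $N^0$ is unipotent. Then $G$ is affine.

If $\car(k) > 0$, then $Q^0$ is a torus. Let $T$ be a maximal torus of $G$ defined over $k$. Then $f(T) = Q^0$ and $N \cap T$ is finite. The conjugacy of maximal tori over $\kb$ gives $G = G^0 \cdot N_G(T)$, so that $f(N_G(T)) = Q$. Now apply Lemma \ref{lem:comp} to $N_G(T)$ and its normal subgroup $T$.

If $\car(k) = 0$, write $G = U \rtimes L$ as in (F3). Unipotent groups being connected, we have $N \cap U = N^0$. So $U/N^0$ embeds in $R_u(Q)$, and has dimension at most $1$. Choose an $L$-stable complement to $\Lie(N^0)$ in $\Lie(U)$. Having dimension at most $1$, it is a Lie subalgebra, and hence corresponds to a subgroup $U_1 \subset U$ normalized by $L$. Then $U_1 \rtimes L$ is a complement to $N^0$ in $G$, and hence a quasi-complement to $N$.
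\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two} (i)]
We may assume $(*)$. We claim that \emph{there is a connected subgroup $S \subset G_\ant$, normal in $G$, such that $f$ restricts to an isogeny $S \to Q_\ant$.}

If $Q$ is affine, take $S$ trivial. Assume that $Q$ is not affine, and put $C := (N \cap G_\ant)^0$. By (F1) and Lemma \ref{lem:av}, it is enough to find a quasi-complement to $C$ in $G_\ant$ when $k = \kb$. Write $C_\aff = T \times V$, where $T$ is a torus and $V$ is unipotent. These groups are normal in $G$, so that $T \subset R(N)$ and $V \subset R_u(N)$. By hypothesis, $R(N)$ is unipotent or $k$ is locally finite. In the latter case, $G_\ant$ is an abelian variety. So $T$ is trivial in both cases.

It follows that $C/V$ is an abelian subvariety of $G_\ant/V$. By (F2), it has a connected quasi-complement $S'/V$. We have $f(S') = Q_\ant$ and $(N \cap S')^0 = V$, which proves the claim if $V$ is trivial. Otherwise, $\car(k) = 0$ by (F1), and $Q$ satisfies (A) by hypothesis. Then $N \cap S' = V \times F$ for a finite group $F$, and $S'/F$ is a commutative extension of $Q_\ant$ by the vector group $V$. This extension splits by Lemma \ref{lem:ext}. The preimage in $S'$ of a complement to $V$ is a quasi-complement to $C$ in $G_\ant$, and the claim is proved.

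Now consider the homomorphism $G/S \to Q/Q_\ant$. Its target is affine, and its kernel is the image of $N$ under an isogeny. If $R_u(N)$ is trivial, then this kernel has a quasi-complement by Proposition \ref{prop:unip}. If not, then (A) holds for $Q$, hence for $Q/Q_\ant$, and Proposition \ref{prop:aff} gives the same conclusion. The preimage in $G$ of this quasi-complement is mapped onto $Q$, and has dimension $\dim(S) + \dim(Q/Q_\ant) = \dim(Q)$.
\end{proof}

From now on, we drop the convention $(*)$. We record a consequence of the above for use in Section \ref{sec:ker}.

\begin{corollary}\label{cor:min}
If $Q$ is affine and $H$ is a supplement of minimal dimension, then $(N \cap H)^\sharp$ is unipotent.
\end{corollary}

\begin{proof}
Proposition \ref{prop:unip} and Lemma \ref{lem:frob}, applied to $H \to Q$, give a supplement $H_1 \subset H$ such that $(N \cap H_1)^\sharp$ is unipotent. Since $\dim(H_1) = \dim(H)$, this group equals $(N \cap H)^\sharp$.
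\end{proof}

\section{Proof of Theorem \ref{thm:two}: extensions by vector groups and tori}
\label{sec:neg}

An extension which is not quasi-split may become split after pullback. So it does not suffice to find such an extension for some quotient of $Q$, and the constructions must be adapted to $Q$ itself. In this section, $P$ denotes the affine group $Q/Q_\ant$.

\begin{lemma}\label{lem:p}
Assume that $\car(k) = p > 0$ and $Q^\sharp$ is not a semi-abelian variety. Then some extension of $Q$ by a vector group is not quasi-split.
\end{lemma}

\begin{proof}
As for nonsplit extensions of finite groups, we use Shapiro's lemma. The group $(Q^\sharp)_\aff$ is not a torus, and hence has a subgroup $U \cong \bG_{a,\kb}$. By (F1), $U \cap (Q_\ant)_\kb$ is finite. So we may choose $c \in U(\kb)$ whose image in $P_\kb$ generates a constant subgroup $C$ of order $p$.

Since $C$ is finite, induction from $C$ to $P_\kb$ is exact. Therefore, restriction to $C$ followed by evaluation is an isomorphism of Hochschild cohomology groups
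\[ H^2(P_\kb, {\rm ind}_C^{P_\kb}(\kb)) \longrightarrow H^2(C,\kb), \]
see \cite[I.5.13, I.4.6]{Ja}. The target is nonzero, and any cocycle takes its values in a finite-dimensional submodule. Hence there are a finite extension $K/k$, a finite-dimensional $P_K$-module $W$, and a $2$-cocycle $\gamma \in W \otimes_K \cO(P_K \times P_K)$ with nonzero class in $H^2(C, W \otimes_K \kb)$.

Let $V$ be the $P$-module obtained by viewing $W$ as a $k$-vector space. Then $\gamma$ is also a cocycle in $V \otimes_k \cO(P \times P)$. Its class in $H^2(C,V \otimes_k \kb)$ is nonzero, since the equivariant map $V \otimes_k \kb \to W \otimes_K \kb$ sends it to the previous class. The pullback of $\gamma$ to $Q$ defines an extension $f : G \to Q$ by the vector group $V$. By construction, $c$ has no lift of order $p$ in $G(\kb)$.

If $H$ is a quasi-complement, then $(H_\kb \cap f^{-1}(U))^\sharp$ is a smooth connected unipotent group of dimension $1$ which is mapped onto $U$. It is isomorphic to $\bG_{a,\kb}$, and hence contains a lift of $c$ of order $p$, a contradiction.
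\end{proof}

\begin{lemma}\label{lem:zero}
Assume that $\car(k) = 0$ and $\dim R_u(P) \geq 2$. Then some extension of $Q$ by a vector group is not quasi-split.
\end{lemma}

\begin{proof}
Write $P = U \rtimes L$ as in (F3), and let $W$ be an $L$-stable complement to $[\fu,\fu]$ in $\fu := \Lie(U)$. Then $W$ generates $\fu$, so that $\dim(W) \geq 2$. Let $\ff$ be the free Lie algebra on $W$, and $\fr \subset [\ff,\ff]$ the kernel of $\ff \to \fu$. This ideal contains a term of the descending central series of $\ff$; in particular, it is nonzero. Since that series has intersection $0$, we have $[\ff,\fr] \neq \fr$. The Lie algebra $\ff/[\ff,\fr]$ is finite-dimensional and nilpotent. It corresponds to a unipotent group $U'$ with an action of $L$, and the kernel of $U' \to U$ is a nonzero vector group contained in the derived subgroup of $U'$.

Let $P' := U' \rtimes L$. If a subgroup of $P'$ is mapped onto $P$, then its intersection with $U'$ is mapped onto $U$, hence onto the abelianization of $U'$. As $U'$ is nilpotent, this subgroup contains $U'$, and so it equals $P'$.

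Now let $H$ be a supplement for the extension $P' \times_P Q \to Q$. By the above, the projection $H \to P'$ is surjective. Its kernel contains $H_\ant$, which is mapped onto $Q_\ant$. Thus, $\dim(H) \geq \dim(P') + \dim(Q_\ant) > \dim(Q)$.
\end{proof}

The remaining extensions come from abelian varieties.

\begin{lemma}\label{lem:ab}
{\rm (i)} The quotient of $Q$ by some affine normal subgroup has the form $A \rtimes \Phi$, where $A$ is an abelian variety and $\Phi$ is a finite \'etale group.

\smallskip\noindent
{\rm (ii)} Let $0 \to N \to E \to A \to 0$ be a commutative extension, with an action of $\Phi$ on $E$ lifting that on $A$. If the pullback to $Q$ of the extension $E \rtimes \Phi \to A \rtimes \Phi$ is quasi-split, then the class of $E$ has torsion image in $\Ext^1(Q_\ant,N)$.
\end{lemma}

\begin{proof}
(i) The quotient of $Q$ by some affine normal subgroup is proper \cite[Thm.~4.2]{Br15}. Dividing further by a Frobenius kernel if needed, we obtain a smooth proper group $Y$, so that $Y^0$ is an abelian variety. By \cite[Thm.~1.1]{Br15}, we have $Y = Y^0 \cdot F$ with $F$ finite. Choose $n \geq 1$ such that $Y^0 \cap F$ lies in the $n$-torsion subgroup $Y^0[n]$. Then $Y/Y^0[n]$ is the semi-direct product of $Y^0/Y^0[n]$ and of the image of $F$, which is isomorphic to $\pi_0(Y)$.

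(ii) Let $H$ be a quasi-complement. The homomorphism $H_\ant \to A$ lifts to $E$, so the class under consideration vanishes in $\Ext^1(H_\ant,N)$. As $H_\ant \to Q_\ant$ is an isogeny, the multiplication by some positive integer in $Q_\ant$ factors through it. This integer kills the class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two} (ii) and (iii)]
Choose $A \rtimes \Phi$ as in Lemma \ref{lem:ab}. Then $Q_\ant \to A$ is surjective, with an affine kernel $L$.

(ii) By Lemmas \ref{lem:p} and \ref{lem:zero}, we may assume that $\car(k) = 0$ and $\dim R_u(Q_\ant) \neq \dim(Q/Q_\aff)$. Let $E$ be the universal vector extension of $A$, on which $\Phi$ acts by functoriality. By Lemma \ref{lem:ext} and (F4), some pushout of $E_\kb$ has nonzero image in $\Ext^1((Q_\ant)_\kb,\bG_a)$. This group is torsion-free, so Lemma \ref{lem:ab} (ii) yields the required extension.

(iii) Here $A \neq 0$ and $k$ is not locally finite. The kernel $\Delta$ of the pullback map
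\[ \widehat{A}(\kb) = \Ext^1(A_\kb,\bG_m) \longrightarrow \Ext^1((Q_\ant)_\kb,\bG_m) \]
is a quotient of $X^*(L)$, and hence is finitely generated. By (F5), there is $x \in \widehat{A}(k_s)$ with no positive multiple in $\Delta$. The orbit of $x$ under $\Phi(k_s) \rtimes \Gamma$ is finite. Let $T$ be the torus whose character group is the free abelian group on this orbit. The tautological map $X^*(T) \to \widehat{A}(k_s)$ defines an extension $E$ of $A$ by $T$. Since this map is equivariant and $\Hom(A_{k_s},T_{k_s}) = 0$, the actions of $\Phi$ on $A$ and $T$ come from a unique action on $E$. Finally, $x$ is a pushout of $E_\kb$, so the image of $E$ in $\Ext^1(Q_\ant,T)$ is not torsion. We conclude by Lemma \ref{lem:ab} (ii) again.
\end{proof}

\section{Proof of Theorem \ref{thm:ker}}
\label{sec:ker}

Let $I := N/Z$, and denote by $\inn : N \to I$ the quotient map.

Assume (a) and (b), and consider an extension (\ref{eqn:ext}). The centralizer of $N$ is a normal subgroup of $G$ \cite[VIB.6.2.5]{SGA3}, and the quotient $J$ is a full group of automorphisms of $N$. Let $H \subset G$ be the preimage of a quasi-complement to $I$ in $J$. Then $H$ is a supplement to $N$, and $(N \cap H)^\sharp = Z^\sharp$. By (a), Theorem \ref{thm:two} (i) applies to $H \to Q$. So (\ref{eqn:ext}) is quasi-split.

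The converse requires more work, since we do not know that a given full group of automorphisms is induced by an extension with kernel $N$. We start with two lemmas which hold for any $N$.

\begin{lemma}\label{lem:out}
If $J$ is a full group of automorphisms of $N$, then $J/I$ is affine.
\end{lemma}

\begin{proof}
We must show that $J_\ant \subset I$, and we may assume $k = \kb$. The group $S := (N \rtimes J_\ant)_\ant$ is commutative and contains $J_\ant$. By (F1), $N$ acts on $S$ by conjugation through the finite group $\pi_0(N)$, say of order $n$. Let $a \in J_\ant(k)$. The product of its $n$ transforms under $\pi_0(N)$ centralizes $N$, and has the form $x a^n$ with $x \in N(k)$. Hence $a^n = \inn(x^{-1})$. As $J_\ant$ is smooth and divisible, the assertion follows.
\end{proof}

\begin{lemma}\label{lem:deep}
Let $P$ be an algebraic group, $W \subset P_\kb$ a smooth connected commutative subgroup, and $\sigma \in P(\kb)$ an element normalizing $W$. Assume that the endomorphism $\tau : w \mapsto \sigma w \sigma^{-1} w^{-1}$ of $W$ is nilpotent. If $H$ is a quasi-complement to $N$ in $N \times P$, then $H_\kb$ contains $1 \times \tau^d(W)$ for all $d \geq \dim(N)$.
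\end{lemma}

\begin{proof}
Let $W' := (H_\kb \cap (N_\kb \times W))^\sharp$. The projection $W' \to W$ is an isogeny. The derived subgroup of $W'$ is thus smooth, connected and finite, so $W'$ is commutative. Choose a lift $(x,\sigma) \in H(\kb)$ of $\sigma$. The commutator with this element is an endomorphism $\tau'$ of $W'$ lifting $\tau$, and hence is nilpotent. It induces a nilpotent endomorphism $\tau''$ of the image $W''$ of $W'$ in $N_\kb$, namely the commutator with $x$. The dimensions of the smooth connected groups $(\tau'')^i(W'')$ decrease strictly until they reach $0$, and therefore $(\tau'')^d = 0$. So $(\tau')^d(W') = 1 \times \tau^d(W)$.
\end{proof}

In the next proof, we enlarge $N$ by means of a wreath product and identify part of $N$ with a diagonal. Constructions of this kind are used for finite groups by Sambale \cite[Sec.~3]{Sa}, with a cyclic group of order prime to $|N|$. Here the cyclic group will act unipotently instead.

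\begin{proposition}\label{prop:b}
If all extensions with kernel $N$ are quasi-split, then {\rm (b)} holds and $Z^\sharp$ is a semi-abelian variety.
\end{proposition}

\begin{proof}
Let $J$ be a full group of automorphisms of $N$ (for instance, $I$ itself). Let $B$ be a supplement to $I$ in $J$ of minimal dimension, and put $M := \inn^{-1}(B \cap I)$. This is a $B$-stable subgroup of $N$ containing $Z$, and $M/Z = B \cap I$. By Lemma \ref{lem:out} and Corollary \ref{cor:min}, $(M/Z)^\sharp$ is unipotent. In particular, $M^\sharp$ is nilpotent.

It suffices to show that $R_u(M^\sharp)$ is trivial. Indeed, $(M^\sharp)_\aff$ is then a torus, so $M^\sharp$ is a semi-abelian variety. Its unipotent quotient $(M/Z)^\sharp$ must be trivial. Hence $B \cap I$ is finite and $Z^\sharp = M^\sharp$, as required.

Suppose that $R_u(M^\sharp)$ is nontrivial. We first construct a $B$-stable subgroup $M_1 \subset M$, an algebraic group $P$ on which $B$ acts by automorphisms, and an equivariant embedding of groups $\iota : M_1 \to P$, such that:
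\begin{enumerate}
\item[($\alpha$)] For any scheme-valued point $x$ of $M_1$, the point $\inn(x)$ of $B$ acts on $P$ as the conjugation by $\iota(x)$.
\item[($\beta$)] Every quasi-complement to $N$ in $N \times P$ meets $1 \times \iota(M_1)$ in a subgroup of positive dimension.
\end{enumerate}

If $\car(k) = p > 0$, choose a power $m$ of $p$ with $m > \dim(N)$. Let $M_1 := M$ and $P := M^m \rtimes \bZ/m\bZ$, where a generator $\sigma$ permutes the factors cyclically. Let $B$ act diagonally on $M^m$ and trivially on $\bZ/m\bZ$, and let $\iota$ be the diagonal. Then ($\alpha$) is clear. Choose a subgroup $V \cong \bG_{a,\kb}$ of $M_\kb$, and put $W := V^m$. On $W$, we have
\[ (\sigma - 1)^m = 0, \qquad (\sigma - 1)^{m-1} = 1 + \sigma + \cdots + \sigma^{m-1}. \]
So $(\sigma - 1)^{m-1}(W) = \iota(V)$, and ($\beta$) follows from Lemma \ref{lem:deep}.

If $\car(k) = 0$, choose any $m > \dim(N)$. Let $M_1$ be the center of $R_u(M)$, a nonzero vector group on which $B$ acts linearly. Let $\nu$ be a nilpotent endomorphism of $k^m$ whose kernel is a line $ke$. Put $W := M_1 \otimes k^m$ and $P := W \rtimes \bG_a$, where $t \in \bG_a$ acts by $1 \otimes \exp(t\nu)$. Let $B$ act on $W$ through its action on $M_1$, and trivially on $\bG_a$. Define $\iota(x) := x \otimes e$. Then ($\alpha$) holds, both actions being trivial. For $\sigma := 1 \in \bG_a(k)$, we have $(\sigma - 1)^m = 0$ on $W$, and $(\sigma - 1)^{m-1}(W) = \iota(M_1)$. So ($\beta$) holds again.

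Next, consider the morphism
\[ \kappa : M_1 \longrightarrow (N \times P) \rtimes B, \qquad x \longmapsto (x,\iota(x))^{-1} \cdot \inn(x). \]
By ($\alpha$), its values centralize $N \times P$, and this implies that $\kappa$ is a homomorphism. It is also $B$-equivariant, so its image is a normal subgroup. Let $G$ be the quotient. The image of $\kappa$ meets each of $N \rtimes B$ and $P$ trivially; we may thus view these two groups as subgroups of $G$. Then $N$ is normal in $G$, and
\[ \iota(x) = x^{-1} \cdot \inn(x) \in N \rtimes B \]
for any point $x$ of $M_1$. In particular, $\iota(M_1)$ lies in the kernel of the quotient homomorphism
\[ \psi : N \rtimes B \longrightarrow J, \qquad y \cdot b \longmapsto \inn(y)\, b. \]

By assumption, $N$ has a quasi-complement $H$ in $G$. Then $H_1 := H \cap (N \rtimes B)$ is a quasi-complement to $N$ in $N \rtimes B$. Hence $\dim(H_1) = \dim(B)$, and $\psi(H_1)$ is a supplement to $I$ in $J$. The minimality of $\dim(B)$ forces $H_1 \cap \Ker(\psi)$ to be finite. So $H \cap \iota(M_1)$ is finite. But the preimage of $H$ under $N \times P \to G$ is a quasi-complement to $N$ in $N \times P$, and this contradicts ($\beta$).
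\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:ker}]
Assume that all extensions with kernel $N$ are quasi-split, and that $k$ is not locally finite. It remains to show that the semi-abelian variety $Z^\sharp$ is an abelian variety. Suppose that it is not. If $n$ kills the finite group $Z_\kb/Z^\sharp$, then the image of the $n$th power map of $Z$ is a $k$-form of $Z^\sharp$. Its maximal torus is a nontrivial $k$-torus $T \subset Z$.

Write $(N_\ant)_\kb$ as an extension of an abelian variety $A$ by a smooth connected affine group $L$, and let $c : X^*(L) \to \widehat{A}(\kb)$ be the pushout map. Choose an elliptic curve $E$ over $k$. The points $\alpha^*(c(\chi))$, where $\alpha \in \Hom(E_\kb,A)$ and $\chi \in X^*(L)$, generate a finitely generated subgroup $\Delta \subset \widehat{E}(\kb)$. By (F5), there are a finite separable extension $K/k$ splitting $T$ and a point $x \in \widehat{E}(K)$ with no positive multiple in $\Delta$. Let $S_x$ be the corresponding extension of $E_K$ by $\bG_m$. It is anti-affine, since no nonzero power of the line bundle $x$ has a nonzero section.

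Choose a nontrivial cocharacter $\lambda$ of $T_K$. Let $S$ be the pushout of the Weil restriction $\Res_{K/k}(S_x)$ by the composition
\[ \Res_{K/k}(\bG_m) \stackrel{\lambda}{\longrightarrow} \Res_{K/k}(T_K) \stackrel{\rm norm}{\longrightarrow} T. \]
Then $S$ is a semi-abelian variety containing $T$. Over $\kb$, the group $S_x$ is a direct factor of its Weil restriction. This yields a homomorphism $j : (S_x)_\kb \to S_\kb$ extending $\lambda$.

Let $G$ be the quotient of $N \times S$ by the central subgroup $T' := \{ (t^{-1},t) \mid t \in T \}$. It contains $N$ as a normal subgroup. Let $H \subset N \times S$ be the preimage of a quasi-complement. Then $H^\sharp$ contains $T'_\kb$, and the projection $\pi : H^\sharp \to S_\kb$ is an isogeny. As in Lemma \ref{lem:deep}, $H^\sharp$ is commutative. So its $r$th power map factors through $\pi$ for some $r \geq 1$. Projecting to $N_\kb$, we obtain a homomorphism $\varphi : S_\kb \to N_\kb$ with $\varphi(t) = t^{-r}$ on $T_\kb$.

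The homomorphism $\varphi \circ j$ takes its values in $(N_\ant)_\kb$. It restricts to a nontrivial homomorphism $\bG_m \to L$, and induces a homomorphism $\alpha : E_\kb \to A$. Choose $\chi \in X^*(L)$ whose pullback to $\bG_m$ is $t \mapsto t^m$ with $m > 0$. By functoriality of extensions, $m x = \alpha^*(c(\chi))$. This contradicts the choice of $x$.
\end{proof}

\section{Proof of Theorem \ref{thm:pairs}}
\label{sec:pairs}

In this section, $\car(k) = 0$. We first encode $X$ in a single extension.

\begin{lemma}\label{lem:X}
There is an extension of unipotent groups $1 \to N_1 \to G_1 \to \bG_a^2 \to 1$ which splits over a field $K \supset k$ if and only if $X(K) \neq \emptyset$.
\end{lemma}

\begin{proof}
By introducing new variables for monomials, we may define $X$ by equations of degree at most $2$. After homogenizing, we get
\[ X \cong \{ w \in W \mid \ell(w) = 1, \ b(w,w) = 0 \}, \]
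where $W$ is a finite-dimensional vector space, $\ell$ is a nonzero linear form, and $b : W \times W \to k^r$ is bilinear. Let $\fz := \Lambda^2 W \oplus \Lambda^2 W \oplus k^r$. We make $\fg_1 := W \oplus W \oplus \fz$ into a nilpotent Lie algebra by declaring $\fz$ central and setting
\[ [(v,v'),(w,w')] := \big( v \wedge w, \ v \wedge w' - w \wedge v', \ b(v,w') - b(w,v') \big). \]
The form $\ell$, applied to both copies of $W$, gives a surjection from $\fg_1$ onto the abelian Lie algebra $k^2$. It splits over $K$ if and only if the above bracket vanishes for some vectors of $W_K$ with $\ell(v) = \ell(w') = 1$ and $\ell(v') = \ell(w) = 0$. In that case, the three components of the bracket give successively $w = 0$, $w' = v$ and $b(v,v) = 0$, so that $v \in X(K)$. Conversely, if $v \in X(K)$, then $(v,0)$ and $(0,v)$ commute. So we may take for $G_1$ the unipotent group with Lie algebra $\fg_1$.
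\end{proof}

We now realize $G_1$ by automorphisms of a nilpotent Lie algebra, in the spirit of Bryant and Groves \cite{BG}.

\begin{lemma}\label{lem:aut}
There is a finite-dimensional nilpotent Lie algebra $\fu$, graded by $\bN^2$, with the following properties. It is generated by $\fu_{1,0}$ and $\fu_{0,1}$, and $\dim(\fu_{1,0}) > \dim(\fu_{0,1}) = 1$. Its algebraic group of graded automorphisms is $T \times G_1$, where $T = \bG_m^2$ acts through the grading.
\end{lemma}

\begin{proof}
Embed $G_1$ in some $\GL(V)$ with $\dim(V) \geq 2$. Let $D \cong \bG_m \times G_1$ be the subgroup generated by $G_1$ and the scalars. By Chevalley's theorem, $D$ is the stabilizer of a line in a finite-dimensional $\GL(V)$-module $M$. Since $D$ contains the scalars, we may assume that these act on $M$ by a character. Twisting $M$ by a power of the determinant does not affect the stabilizer, so we may assume that $M \subset (V^{\otimes n_0})^{\oplus s}$ for some $n_0$ and $s$. The character $\det^2$ occurs at least twice in $V^{\otimes 2\dim(V)}$. Hence $M \otimes \det^{2s}$ embeds in a single tensor power $V^{\otimes n}$. So $D$ is the stabilizer of a line $Y \subset V^{\otimes n}$, where $n \geq 2$.

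Let $\Lambda$ be the tensor algebra of $V$ modulo the elements of degree greater than $n$, and let $\ff \subset \Lambda$ be the Lie subalgebra generated by $V$. It acts on $\Lambda/Y$ by left multiplication. Put $\fu := (\Lambda/Y) \rtimes \ff$, where $\Lambda/Y$ is an abelian ideal. Give $\ff_i$ the degree $(i,0)$, and $(\Lambda/Y)_i$ the degree $(i,1)$. Then $\fu$ is generated by $\fu_{1,0} = V$ and $\fu_{0,1} = k \cdot 1$.

A graded automorphism is thus determined by a pair $(g,t) \in \GL(V) \times \bG_m$. The map
\[ V^{\otimes n} \longrightarrow \fu_{n,1}, \qquad v_1 \otimes \cdots \otimes v_n \longmapsto [v_1,[\ldots,[v_n,1]\ldots]] \]
has kernel $Y$, so $g$ must lie in $D$. Conversely, $D \times \bG_m$ acts on $\fu$ by graded automorphisms.
\end{proof}

Let $U$ be the unipotent group with Lie algebra $\fu$, and define
\[ N := U \rtimes (T \times N_1) \ \subset \ J := U \rtimes (T \times G_1). \]
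Then $N$ is connected, solvable and normal in $J$, with quotient $\bG_a^2$. The centralizer of $T$ in $J$ is $T \times G_1$, which acts faithfully on $U$. Hence the centralizer of $N$ in $J$ is trivial. In particular, $N$ has trivial center, and the adjoint action identifies $J$ with a subgroup of $\GL(\Lie(N))$.

We claim that \emph{over any algebraically closed extension of $k$, every automorphism $\theta$ of $N$ is the conjugation by a point of $J$.} By the conjugacy of maximal tori, we may assume that $\theta(T) = T$. Then $\theta$ permutes the weights of $T$ in $\Lie(N)$, preserving multiplicities. These weights generate the monoid $\bN^2$, whose two generators have distinct multiplicities. So $\theta$ is the identity on $T$. It therefore induces a graded automorphism of $\fu$, the sum of the nonzero weight spaces. Composing with a point of $T \times G_1$, we may assume that $\theta$ is also the identity on $U$. Finally, $\theta$ stabilizes the centralizer $T \times N_1$ of $T$, which acts faithfully on $U$. So $\theta$ is the identity, proving the claim.

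We can now prove the theorem. Assume (i). By Lemma \ref{lem:X}, $N_K$ has a complement $B$ in $J_K$. Let $G$ be an algebraic $K$-group containing $N_K$ as a normal subgroup. As $G$ is smooth, the claim shows that its adjoint action on $\Lie(N_K)$ is a homomorphism $G \to J_K$. This homomorphism is the identity on $N_K$, so the preimage of $B$ is a complement to $N_K$ in $G$. This proves (ii), which in turn implies (iii).

Assume (iii). Then $N_K$ has a quasi-complement in $J_K$. Its image in $(G_1)_K$ is a supplement to $(N_1)_K$ of dimension $2$. Since $(G_1)_K$ has no nontrivial finite subgroup, this image is a complement. So (i) holds by Lemma \ref{lem:X}. \qed

\section{Two consequences}
\label{sec:app}

Outside the list of Theorem \ref{thm:quot}, one cannot recover a positive statement by allowing defect groups of bounded dimension:

\begin{corollary}\label{cor:unbounded}
Assume that $Q$ satisfies none of the conditions of Theorem \ref{thm:quot}. Then for any integer $d$, there is an extension (\ref{eqn:ext}) such that $\dim(N) \geq d$ and the only supplement to $N$ is $G$.
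\end{corollary}

\begin{proof}
Choose an extension of $Q$ which is not quasi-split. By noetherianity, it has a supplement $Q_1$ which is minimal for inclusion. Then $\dim(Q_1) > \dim(Q)$, and no subgroup of $Q_1$ other than $Q_1$ itself has image $Q$. The conditions of Theorem \ref{thm:quot} pass to quotients, so $Q_1$ satisfies none of them. Iterating, we obtain quotient maps $Q_d \to \cdots \to Q_1 \to Q$, and we take $G = Q_d$.
\end{proof}

For many kernels, only the center matters:

\begin{corollary}\label{cor:center}
Assume that $N$ is commutative, or that $R_u(N^\sharp)$ is trivial. Then all extensions with kernel $N$ are quasi-split if and only if condition {\rm (a)} of Theorem \ref{thm:ker} holds.
\end{corollary}

\begin{proof}
We check (b). If $N$ is commutative, then $I = N/Z$ is trivial. In the other case, $(I^\sharp)_\aff$ is a quotient of the reductive group $(N^\sharp)_\aff$, so $R_u(I^\sharp)$ is trivial. By Lemma \ref{lem:out}, Theorem \ref{thm:two} (i) applies to $J \to J/I$ for any full group of automorphisms $J$.
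\end{proof}

\begin{remark}
Over any field, (a) does not imply (b) in general. Let $U$ be the group of upper unitriangular $3 \times 3$ matrices, with center $C$. Let $G := \bG_a^3 \rtimes (\bG_m \times U)$ for the natural linear action. The normal subgroup $N := \bG_a^3 \rtimes (\bG_m \times C)$ has trivial center. If it had a quasi-complement, then its image $H \subset U$ would be a quasi-complement to $C$. Then $H^\sharp$ would be commutative, and so would $U_\kb = C_\kb \cdot H^\sharp$, which is false.
\end{remark}

\end{document}
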